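# Accessibility of quasi-transitive graphs: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Throughout, $G=(V,E)$ is a connected, locally finite, quasi-transitive graph and $\Gamma=\operatorname{Aut}(G)$. Hamann and Miraftab [HM, Theorem 1.2] state that the following are equivalent.

- **(i)** $G$ is accessible, that is, it has a terminal factorisation.
- **(ii)** The semiring $\mathcal S(G)$ of separations of finite order is generated by finitely many $\Gamma$-orbits.
- **(iii)** Every process of splittings of $G$ is finite.
- **(iv)** The lengths of all processes of splittings of $G$ have a common bound.

The implication (i)⇒(iii) was conjectured in [HLMR]. Analogues of (i)⇔(ii) for cuts go back to [DD] and [TW]. The argument in [HM] is the only one I know for these equivalences.

**The statement cannot be proved as printed, because (i)⇒(iv) is false.** I give a short proof of the rest, a corrected uniform bound, and a counterexample to (iv).

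**Theorem A.** *Conditions (i), (ii) and (iii) are equivalent to each other and to:*

- **(iv′)** *There is $\kappa(G)$ such that every process of splittings of $G$ is finite, and all but at most $\kappa(G)$ of its steps split off a finite graph.*

**Theorem B.** *There is a quasi-transitive tree of maximum degree 4 with arbitrarily long processes of splittings. It satisfies (i) but not (iv).*

The argument in [HM] modifies factorisations, constructs one-step and full refinements of tree-decompositions, and tightens nested systems of separations. None of this is needed here. Termination follows from one integer invariant and one inequality between subgroup indices. The semiring statement follows from a two-point interpolation lemma.

The interpolation argument is that of the lattice Stone–Weierstrass theorem. Lemma 3(b) is the easy half of Stallings' theorem. Counting cycles and maximal elliptic subgroups is an idea from deformation spaces of trees [F, GL]. The counterexample was suggested by slide moves [F] and by the need for reduced trees in [BF].

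### Conventions

A *pair* $(X,H)$ is a connected locally finite graph $X$ with a quasi-transitive, not necessarily faithful, action of a group $H$. A *splitting* of the pair expresses $X$ as a non-trivial tree amalgamation of connected graphs that has finite adhesion and finite identification, distinguishes ends, and respects the actions. The copies $X_t$ of the factors give a tree-decomposition $(T,(V_t))$ of $X$. The *sides* of an edge $e$ of $T$ are the unions of the parts over the two components of $T-e$.

As in [HM, Sections 1 and 4], $H$ acts on this decomposition, and the factor $X_t$ carries the stabiliser $H_t$. The termination proof uses the following properties.

- **(S1)** The decomposition is $H$-invariant, its adhesion sets are finite and non-empty, and each vertex lies in finitely many parts.
- **(S2)** $H$ is transitive on $E(T)$, and both sides of an edge are infinite.

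If $H$ inverts an edge, we subdivide all edges and give each new node the adhesion set as its part, counted as a finite factor. This preserves (S1) and (S2), so we assume there are no inversions. A splitting *splits off a finite graph* if $T$ has two orbits of nodes and at least one of them has finite parts.

A *process* starts with $(G,\Gamma)$. Each step replaces a pair with more than one end by the factors of a splitting, one for each orbit of nodes.

### Quoted results

I use elementary Bass–Serre theory [S], compactness of the end compactification, and three results of [HLMR], numbered as in [HM].

- **(Q1)** (Theorem 5.5.) Every pair with more than one end has a splitting.
- **(Q2)** (Theorem 6.3.) $G$ is accessible if and only if, for some $n$, any two ends can be separated by at most $n$ edges.
- **(Q3)** (Theorem 6.4.) In that case $G$ has a $\Gamma$-invariant tree-decomposition of finite adhesion, with finitely many orbits of edges, in which any two ends lie on opposite sides of some edge.

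All three are also inputs to [HM], and none of them concerns arbitrary processes.

Clearly (iv′)⇒(iii), and (iii)⇒(i) follows from (Q1). It remains to prove (i)⇔(ii) and (i)⇒(iv′).

## 2. The semiring

Let $\widehat V$ be the compact space of vertices and ends of $G$. Identify a separation $(A,B)$ of finite order with the function equal to $1$ on $A\setminus B$, to $0$ on $A\cap B$, and to $-1$ on $B\setminus A$. It extends to a locally constant function on $\widehat V$ with values $\pm1$ at the ends. The semiring operations $(A\cap C,B\cup D)$ and $(A\cup C,B\cap D)$ become pointwise minimum and maximum.

Call the constants $\pm1$ and the separations $(\{v\},V)$ and $(V,\{v\})$ *trivial*.

**Lemma 1.** *Let $\mathcal F\subseteq\mathcal S(G)$ contain the trivial separations. Suppose that for any distinct non-adjacent $p,q\in\widehat V$, some $h\in\mathcal F$ has $h(p)=1$ and $h(q)=-1$. Then $\mathcal F$ generates $\mathcal S(G)$.*

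*Proof.* Let $f\in\mathcal S(G)$. For all $p,q\in\widehat V$ there is $h_{pq}\in\mathcal F$ with
$$h_{pq}(p)\ge f(p),\qquad h_{pq}(q)\le f(q).$$
Indeed, if $f(p)=-1$ or $f(q)=1$, take a constant. If $f(p)=0$, take $(\{p\},V)$. If $f(q)=0$, take $(V,\{q\})$. Otherwise use the hypothesis.

For fixed $p$, the open sets $\{h_{pq}\le f\}$ cover $\widehat V$. So the minimum $h_p$ of finitely many $h_{pq}$ satisfies $h_p\le f$ and $h_p(p)=f(p)$. The open sets $\{h_p=f\}$ also cover $\widehat V$, so $f$ is the maximum of finitely many $h_p$. ∎

**Proof of (i)⇒(ii).** Take the trivial separations, those induced by the decomposition in (Q3), the separations $(\{v\}\cup N(v),V\setminus\{v\})$, and their reverses. They form finitely many orbits, and Lemma 1 applies. ∎

**Proof of (ii)⇒(i).** If every generator took equal values at two distinct ends, so would every element of $\mathcal S(G)$, which is false. So any two ends are separated by a generator. The generators have bounded order and $G$ has bounded degree, so (Q2) applies. ∎

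*Remark.* This also covers the auxiliary condition in [HM, Theorem 5.1], generation by tight separations of bounded order. In an accessible graph, distinct non-adjacent points of $\widehat V$ are separated by boundedly many other vertices. A minimal such set gives a tight separation, so Lemma 1 applies. The converse is as above. The trivial separations must be admitted as generators, since $K_2$, for example, has no tight separation.

## 3. Termination

### Small and rigid groups

Call a subgroup of $\Gamma$ *small* if it is commensurable with a vertex stabiliser $\Gamma_x$, meaning that their intersection has finite index in both. Since $G$ is connected and locally finite, all vertex stabilisers are commensurable. Hence conjugates and finite intersections of small groups are small, as is any group lying between two small groups.

Call a pair $(X,H)$ *good* if $H\le\Gamma$ and its vertex stabilisers are small. Small subgroups of $H$ then have finite orbits on $X$.

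**Lemma 2.** *Let a tree-decomposition of a good pair $(X,H)$ satisfy (S1). Then its edge stabilisers are small, and each $H_t$ acts on $V_t$ with finitely many orbits and small stabilisers. If (S2) also holds, then $T$ has no leaf.*

*Proof.* For $x$ in the adhesion set of $e$, the orbits $H_e x$ and $H_x e$ are finite, so $H_e$ is commensurable with $H_x$. For $x\in V_t$ the orbit $H_x t$ is finite, so $H_t\cap H_x$ is small. There are finitely many $H$-orbits on $\{(x,t):x\in V_t\}$, hence finitely many $H_t$-orbits on $V_t$.

If $t$ is a leaf, then $H_t$ is small, so $V_t$ is a finite side. This is excluded by (S2). ∎

Thus all pairs in a process are good, and a factor is finite exactly when its group is small. Each step expresses $H$ as an HNN extension or an amalgam,
$$H=A*_C\qquad\text{or}\qquad H=A*_CB\quad(A\ne C\ne B),$$
where $C$ is small and $A,B$ are the groups of the factors.

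An *$H$-tree* will mean a tree on which $H$ acts without inversions and with small edge stabilisers. It is also a $P$-tree for every $P\le H$ that contains a small group.

Call $P\le\Gamma$ *rigid* if it contains a small group and fixes a node in every $P$-tree. Small groups are rigid: they have a finite orbit in the tree, and they fix the centre of the subtree it spans.

**Lemma 3.** *Let $(X,H)$ be a good pair.*

*(a) Every $H$-tree has an invariant subtree with finitely many orbits of edges.*

*(b) If $X$ has at most one end, then $H$ is rigid.*

*Proof.* Let $T$ be an $H$-tree. Each $H_x$ fixes a node, so there is an equivariant map $f:V(X)\to V(T)$. Its image, together with the paths $[f(x),f(y)]$ for $xy\in E(X)$, forms the subtree required in (a).

For (b), replace $T$ by an invariant subtree with the fewest orbits of edges, and choose $f$ with values in it. Suppose $T$ has an edge $e$. By minimality $T$ has no leaf, so both components of $T-e$ contain rays. All nodes are within bounded distance of the image of $f$, so both components have infinite preimage.

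An edge $xy$ joins these preimages only if $e\in[f(x),f(y)]$. Each $H$-orbit of edges of $X$ contains only finitely many $H_e$-orbits of such edges, because the path is finite. As $H_e$ is small, only finitely many edges join the two preimages. So $X$ has more than one end, a contradiction. ∎

For the rest of this section, assume that $G$ is accessible.

**Lemma 4.** *The group of every factor in a process, including $\Gamma$ itself, is the fundamental group of a finite graph of groups with small edge groups and rigid vertex groups.*

*Proof.* Take the decomposition $(S,(W_s))$ from (Q3). Contract all edges with a finite side, merging their parts, and subdivide to remove inversions. The properties in (Q3) persist.

We check (S1). The adhesion sets are non-empty and have bounded diameter in $G$. By local finiteness, each vertex therefore lies in the separators of only finitely many induced separations. Each such separation $(U,U')$ is induced by finitely many edges, since they all lie on the path between a node whose part meets $U\setminus U'$ and one whose part meets $U'\setminus U$. So (S1) holds, and $S$ is a $\Gamma$-tree by Lemma 2.

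Next we show that each $\Gamma_s$ is rigid. Form the *torso* from $G[W_s]$ by making each adhesion set at $s$ complete. A path of $G$ between vertices of $W_s$ becomes a path in the torso when its vertices outside $W_s$ are skipped. So the torso is connected, and with $\Gamma_s$ it forms a good pair.

If the torso had two ends, a finite set would separate two infinite subsets of $W_s$ in the torso, and hence in $G$. These subsets would accumulate at distinct ends of $G$. No edge of $S$ puts those ends on opposite sides, because $W_s$ lies within one side. This contradicts (Q3), so $\Gamma_s$ is rigid by Lemma 3(b).

Finally, rigidity of all stabilisers $H_s$, for $s\in V(S)$, passes from $H$ to the group $A=H_t$ of a factor in a splitting with tree $T$. Indeed, $H_s$ fixes a node of $T$. If it fixes $t$, then $A_s=H_s$. Otherwise $A_s=A\cap H_s$ fixes an edge of $T$ and contains a small group, so it is small.

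Thus the group of every factor acts on $S$ with rigid node stabilisers. Apply Lemma 3(a). ∎

### The invariant

A *peak* of $H$ is a subgroup that is maximal under inclusion among the rigid subgroups of $H$. We do not assume that peaks exist. Let

- $m(H)$ be the number of conjugacy classes of peaks, with non-small classes counted twice;
- $b(H)$ be the dimension of the space of homomorphisms $H\to\mathbb Q$ that vanish on all rigid subgroups.

Set
$$\mu(H)=3b(H)+m(H)-1.$$

We need two observations about an $H$-tree $T$ with finite quotient.

**(O1)** *$b(H)$ is the cycle rank of $T/H$ plus the sum of $b(H_t)$ over representatives of the orbits of nodes.*

Edge groups are rigid, and every rigid subgroup fixes a node. So a homomorphism counted by $b(H)$ is specified freely by such homomorphisms on the vertex groups and by its values on the stable letters.

**(O2)** *Say that a peak of $H_t$ survives if it is not the stabiliser of an edge at $t$. A surviving peak fixes only $t$ and is a peak of $H$. Surviving peaks at $t$ and $t'$ can be conjugate only by an element taking $t$ to $t'$.*

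A peak of $H_t$ that fixes an edge at $t$ equals the stabiliser of that edge, by maximality. So a surviving peak fixes only $t$. Any rigid subgroup of $H$ containing it must then fix $t$, and hence equals it. Uniqueness of the fixed node gives the last assertion.

**Lemma 5.** *For the group $H$ of any factor, $\mu(H)$ is a non-negative integer. It is zero exactly when $H$ is small.*

*Proof.* Take a graph of groups as in Lemma 4 with the fewest edges. Every peak is conjugate to a vertex group, and $b(H)$ is the cycle rank by (O1). So $\mu(H)$ is finite.

If there is no edge, then $H$ is rigid, and $\mu(H)$ is $0$ or $1$ according as $H$ is small or not. This case includes all small $H$. If there is a cycle, then $\mu(H)\ge2$.

Otherwise the graph is a tree with at least two vertices. No edge group equals an incident vertex group, since that edge could be contracted. By (O2), the vertex groups are pairwise non-conjugate peaks, so $\mu(H)\ge1$. ∎

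**Lemma 6.** *Consider a step of a process.*

*(a) If $H=A*_C$, then $\mu(H)\ge\mu(A)+1$.*

*(b) If $H=A*_CB$, then $\mu(H)\ge\mu(A)+\mu(B)$.*

*(c) If $\mu(H)=\mu(A)$ in (b), then $B$ is small and $C$ is a peak of $A$. Moreover, if $C,Q_2,\dots,Q_r$ represent the classes of peaks of $A$, then $B,Q_2,\dots,Q_r$ represent those of $H$.*

*Proof.* (a) The group $A$ has two orbits of edges at its node. So at most two classes of peaks fail to survive, and they are small. Hence $m(H)\ge m(A)-2$, while $b(H)=b(A)+1$.

(b) Since $b(H)=b(A)+b(B)$, we need $m(H)\ge m(A)+m(B)-1$. In each of $A$ and $B$, only the class of $C$ can fail to survive. So (O2) suffices unless $C$ is a peak of both.

In that case every edge stabiliser is a peak at both ends of its edge. Let $Q\le H$ be rigid with $C\le Q$. Take a path that starts with the edge defining $C$ and ends at a node fixed by $Q$. The group $C$ fixes this path. Maximality at successive nodes shows that all its edges have stabiliser $C$, and finally that $Q=C$. So $C$ is a peak of $H$. It fixes an edge, so it is not conjugate to a surviving peak. This supplies the missing class.

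(c) By (b) and Lemma 5, $B$ is small. Thus $b(H)=b(A)$ and $m(H)=m(A)$. Since $B\ne C$, the peak $B$ of $B$ survives. Some class of peaks of $A$ must therefore fail to survive, and it is that of $C$. The survivors $B,Q_2,\dots,Q_r$ already contribute $m(A)=m(H)$, so there are no other classes. ∎

### Proof of (i)⇒(iv′)

**The bound.** Give a factor with group $H$ the weight $\max\{0,2\mu(H)-1\}$. By Lemmas 5 and 6, the total weight of the current factors never increases. It drops at each HNN step and at each amalgam step with two infinite factors. So all but at most $\kappa(G)=2\mu(\Gamma)$ steps split off a finite graph.

**Finiteness.** Suppose a process is infinite. By König's lemma it contains an infinite chain of successive factors, with groups $H_0,H_1,\dots$. After discarding an initial segment, $\mu(H_n)$ is constant. Then
$$H_n=H_{n+1}*_{C_n}B_n$$
as in Lemma 6(c), with $2\le[B_n:C_n]<\infty$. Let $P_1,\dots,P_r$ represent the classes of peaks of $H_0$.

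For every $n$ we express $H_0$ as the fundamental group of a star of groups in which

- the centre group is $H_n$;
- the $r$ edge groups represent the classes of peaks of $H_n$;
- the $j$-th leaf group is conjugate to $P_j$ in $H_0$.

For $n=0$, use $P_j$ as both edge group and leaf group.

Suppose the $n$-th star is given. We may conjugate any edge group, together with its leaf group, by an element of $H_n$. This only changes the fundamental domain in the Bass–Serre tree. By Lemma 6(c), we may therefore assume that one edge group is $B_n$, and that the others, together with $C_n$, represent the classes of peaks of $H_{n+1}$. If $L$ is the leaf group at $B_n$, then
$$H_n*_{B_n}L=(H_{n+1}*_{C_n}B_n)*_{B_n}L=H_{n+1}*_{C_n}L.$$
The other leaves are attached along subgroups of $H_{n+1}$, so this gives the next star.

Each step multiplies the index of one edge group in its leaf group by $[B_n:C_n]$ and leaves the other indices unchanged. Some edge, say the $j$-th, changes infinitely often. Its indices $d_n$ are finite and tend to infinity. Its edge group is eventually small, so $P=P_j$ is small.

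Fix $g\in H_0\setminus P$, which exists because $H_0$ is not small. In the Bass–Serre tree of the $n$-th star, $P$ is the stabiliser of a node $v$ and permutes the $d_n$ edges at $v$ transitively. The group $P\cap gPg^{-1}$ fixes the path from $v$ to $gv\ne v$, and hence one of those edges. Therefore
$$d_n\le[P:P\cap gPg^{-1}]<\infty\qquad\text{for all }n.$$
This contradicts $d_n\to\infty$ and proves Theorem A. ∎

## 4. Proof of Theorem B

### The tree

Let $M$ be the 4-regular tree, partly directed so that each vertex has

- one outgoing edge, to its *parent*;
- two incoming edges, from its *children*;
- one undirected edge, called a *link*.

Its automorphism group is vertex-transitive. Obtain $G$ by replacing each directed edge $u\to v$ by a path $u\,a\,b\,v$ with a new leaf attached to $a$. The degrees in $G$ determine the vertices of $M$ and the directions, so $\Gamma=\operatorname{Aut}(G)=\operatorname{Aut}(M)$. Thus $G$ is a quasi-transitive tree, and it is accessible by (Q2). Below, a subtree of $M$ stands for the corresponding subtree of $G$.

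A *sheet* is a component of $M$ with the links deleted. For $j\ge0$, the *$j$-block* with *top* $v$ consists of $v$ and its descendants down to generation $j$. Generation $j$ is its *bottom*.

Every vertex lies in the bottom of exactly one $j$-block. So every link joins the bottoms of exactly two $j$-blocks, which we call adjacent. A *$j$-cluster* is the subtree formed by the blocks in one component of this adjacency relation, together with the links joining them. Each link belongs to exactly one $j$-cluster.

Contracting the sheets gives a tree $\overline M$ whose edges are the links. A path of adjacent blocks uses distinct links, so it gives a path in $\overline M$. Hence the blocks of a cluster lie in distinct sheets.

### The decompositions

**First, $G$ decomposes into sheets and $n$-clusters, for any $n\ge1$.** Join a sheet to an $n$-cluster when they meet. The resulting graph $T$ is a tree, because the clusters partition the edges of $\overline M$ into subtrees. A vertex of $M$ lies in one sheet and in $n+1$ clusters, all adjacent to that sheet in $T$. So this is a $\Gamma$-invariant tree-decomposition. Its edges correspond to the $n$-blocks, which are its adhesion sets, and $\Gamma$ is transitive on them.

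**Second, a $j$-cluster $X$ with $j\ge1$ decomposes into $(j-1)$-clusters and finite graphs.** Deleting the tops of the blocks of $X$ leaves a disjoint union of $(j-1)$-clusters. Take these as parts, together with the *cherries*, each consisting of a top and its two children. The decomposition tree is obtained from $X$ by contracting the $(j-1)$-clusters. Its edges correspond to the children of the tops, and these single vertices are the adhesion sets.

An automorphism of $M$ taking one such child to another takes a block of $X$ to a block of $X$, so it stabilises $X$. Thus the stabiliser of $X$ is transitive on the edges of the decomposition tree. It also contains the full $\Gamma$-stabiliser of each of these $(j-1)$-clusters, because $X$ is the only $j$-cluster containing their links. So the construction can be iterated with the inherited groups.

### These decompositions are splittings

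In both cases the parts are connected proper subgraphs, the adhesion sets are finite, and each vertex lies in boundedly many parts. The factors are quasi-transitive by Lemma 2. The decomposition tree has no leaf, so both sides of each edge are infinite and connected, and therefore contain rays. The acting group $H$ has one orbit of edges and two orbits of nodes.

It remains to check that such a decomposition is a tree amalgamation respecting the actions, in the formal sense of [HM, Section 2]. Fix an edge $e=uv$ with adhesion set $Z$. Choose left transversals $(a_k)$ and $(b_\ell)$ of $H_e$ in $H_u$ and $H_v$, both containing $1$. Define adhesion sets and bonding maps by
$$S_k=a_kZ,\qquad S_\ell=b_\ell Z,\qquad \phi_{k\ell}=b_\ell a_k^{-1}|_{S_k}.$$

Identify each part $X_t$ with $X_u$ or $X_v$ by an element $h_t\in H$, working outwards from $h_u=1$. If $t=h_tu$, give the edge $h_ta_ke$ the label $k$ at $t$, and put $h_{t'}=h_ta_k$ if its other end $t'$ is new. Proceed symmetrically if $t=h_tv$. Under these identifications, adjacent parts are glued by the maps $\phi_{k\ell}$.

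The bonding maps are consistent, since $\phi_{k\ell}=(b_\ell b_{\ell'}^{-1})\circ\phi_{k\ell'}$. For $\gamma\in H_u$, write $\gamma a_k=a_{\pi(k)}c_k$ with $c_k\in H_e$. Then $\pi$ is a permutation and
$$\phi_{k\ell}=(b_\ell c_k^{-1}b_\ell^{-1})\circ\phi_{\pi(k)\ell}\circ\gamma|_{S_k},$$
where the first factor lies in $H_v$ and stabilises $S_\ell$. The same holds with $u$ and $v$ exchanged. These are exactly the conditions for a Type 1 amalgamation respecting the actions.

For every $n\ge1$ we therefore have a process passing through factors
$$G,\ X_n,\ X_{n-1},\ \dots,\ X_0,$$
where $X_j$ is a $j$-cluster. It has at least $n+1$ steps, so (iv) fails. ∎

*Remark.* The example also works if each factor is given its full automorphism group. For $j\ge1$, the tops are exactly the vertices of the graph $X_j\subseteq G$ at distance at least 3 from all its leaves. So the second decomposition is $\operatorname{Aut}(X_j)$-invariant.

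*Where the argument for (iv) fails.* The proof of [HM, Theorem 4.11] asserts that $\sum_v(d(v)-1)$, taken over the quotient graph, strictly increases when an orbit of compressible edges is contracted. It does not: when the quotient is a tree, for example, the sum drops by one. Long chains of compressible edges are therefore not controlled, and the processes above produce such chains.
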